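\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wS}{\overline{S}_4}
\newcommand{\wP}{\overline{P}_4}
\newcommand{\wR}{\overline{R}_4}
\newcommand{\wO}{\overline{O}_4}
\newcommand{\wFR}{\widehat{FR}_4}
\newcommand{\wN}{\overline{N}_4}
\newcommand{\wBP}{\overline{BP}_4}
\newcommand{\wM}{\overline{M}_4}
\newcommand{\wDP}{\overline{DP}_4}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Optimal Horoball Packing Densities of Coxeter Simplex Tilings in Hyperbolic 4-space%
\footnote{Mathematics Subject Classification: 52C17, 52C22, 52B15.\newline
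Keywords and phrases: Coxeter simplex, horoball, packing density, upper half-space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kozma and Szirmai stated that seven Coxeter simplex tilings of hyperbolic $4$-space have optimal horoball packing density $0.71644896\dots$. We determine the optimal density of all nine asymptotic Coxeter simplex tilings from one integral, one inversion and an inequality in one variable. Six of the seven tilings have the stated density, which equals $5\sqrt2/\pi^2$. For the seventh, $[(3^2,4,3,4)]$, the statement is false: its optimal density is $6/\pi^2$. The resulting lower bound for the packing density of $\HH^4$ is unaffected.
\end{abstract}

\section{Introduction}

How densely can congruent balls be packed in hyperbolic space $\HH^n$? The usual way to make this question precise is to compare each ball with its Dirichlet--Voronoi cell, and to admit horoballs as balls of infinite radius. B\"or\"oczky \cite{B78} bounded this local density by the density of $n+1$ mutually tangent balls in the simplex spanned by their centers. For horoballs in $\HH^4$ his bound is $0.73046\dots$, see also Kellerhals \cite{K98}. L.~Fejes T\'oth \cite[p.~323]{FTL} expected the best packing of $\HH^4$ to have density $(5-\sqrt5)/4=0.69098\dots$.

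Kozma and Szirmai \cite{KSz14} disproved this by placing horoballs at the ideal vertices of Coxeter simplex tilings. Their main theorem asserts that the optimal density is $0.71644896\dots$ for the seven tilings with Witt symbols
\[
\wS,\quad \wP,\quad \wFR,\quad \wN,\quad \wBP,\quad \wM,\quad \wDP .
\]
The closed form $5\sqrt2/\pi^2$ was given later in \cite{KSz19}. Their proof works numerically in the projective model. For each simplex it locates a largest horosphere, intersects it with the edges, converts six hyperbolic distances into horospherical ones, and evaluates a Cayley--Menger determinant. Several ideal vertices are handled by a lemma of Szirmai on two tangent horoballs, and the details of the upper bound for three ideal vertices are omitted. The sequels \cite{KSz18,KSz19,KSz22} apply the same procedure in other dimensions. Szirmai \cite{Sz15} found the same optimum for the ideal $24$-cell, and the function $u+2/u$ used below occurs there as $e^{3x}+2e^{-3x}$.

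We use the upper half-space model instead. Computing cusp volumes in this model is standard in the study of small orbifolds, see Meyerhoff \cite{Me} and Drewitz--Kellerhals \cite[\S2.4]{DK}. In particular, Hild and Kellerhals \cite{HK} used horoball geometry to show that $\wS$ gives the smallest cusped $4$-orbifold. The subgroup relations behind our dissections are also known \cite{JKRT2} and are used in \cite{KSz14}, although we do not need to quote them.

In this paper we stand all nine asymptotic simplices on a single hemisphere. The five with one ideal vertex then need only the volume of a Euclidean tetrahedron, and the other four reduce to one symmetric inequality. Beyond textbook geometry, the only input is the list of the simplices and their volumes from \cite{JKRT}, which is also the starting point of \cite{KSz14}.

One case of the theorem of \cite{KSz14} cannot be proved, because it is false: the optimal density of $\wFR$ is $6/\pi^2=0.60792710\dots$. We are not aware of an earlier correction. Theorem~\ref{thm:main} gives the other six cases in full, including the upper bounds, together with the correct value in this one.

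\section{Four-Dimensional Hyperbolic Geometry}

\subsection{The Upper Half-space Model}

Points of $\HH^4$ are pairs $(p,t)$ with $p=(x,y,z)\in\mathbb R^3$ and $t>0$. The metric is $(|dp|^2+dt^2)/t^2$, the volume element is $t^{-4}\,dp\,dt$, and the ideal boundary is $\mathbb R^3\cup\{\infty\}$. Hyperplanes are vertical half-hyperplanes or hemispheres centered in $\mathbb R^3$, and inversion in such a hemisphere is an isometry. The model is conformal; see \cite{Ra} for background.

Fix the hemisphere $\Sigma$ with equation $|p|^2+t^2=2$. Let $T$ be a Euclidean tetrahedron, of volume $|T|$, which contains the origin and lies in the ball $|p|\le\sqrt2$. Then
\[
\cF(T)=\{(p,t)\in\HH^4 : p\in T,\ |p|^2+t^2\ge2\}
\]
is a hyperbolic $4$-simplex. The vertex opposite $\Sigma$ is $\infty$. The other vertices lie over the vertices $v$ of $T$, and are ideal exactly when $|v|=\sqrt2$. The four vertical facets meet at the dihedral angles of $T$. A vertical facet whose hyperplane has Euclidean distance $d$ from the origin meets $\Sigma$ at the angle $\arccos(d/\sqrt2)$. We need only $d=0$ and $d=1/\sqrt2$, which give $\pi/2$ and $\pi/3$.

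\subsection{Horoballs in $\HH^4$}

A horoball centered at $\infty$ is a set $\{t\ge h\}$. A horoball centered at $v\in\mathbb R^3$ is a Euclidean ball touching $\mathbb R^3$ at $v$. By Pythagoras' theorem, two such balls with radii $r,r'$ resting on $v,v'$ have disjoint interiors if and only if $4rr'\le|v-v'|^2$.

The highest point of $\Sigma$ has height $\sqrt2$ and belongs to $\cF(T)$. So $\{t\ge h\}$ does not cross the facet opposite $\infty$ if and only if $h\ge\sqrt2$, and in that case
\begin{equation}\label{eq:piece}
\vol\bigl(\{t\ge h\}\cap\cF(T)\bigr)=|T|\int_h^\infty\frac{dt}{t^4}=\frac{|T|}{3h^3}.
\end{equation}

\section{Horoball Packings of Asymptotic Coxeter Simplices}

Let $\cF_\Gamma$ be a Coxeter simplex with at least one ideal vertex, $\Gamma$ its reflection group, and $\cT_\Gamma$ the tiling it generates. We use the definitions of \cite[\S3]{KSz14}, see also \cite[Definition~1]{KSz22}. Choose one horoball $B_i$ at each ideal vertex of $\cF_\Gamma$, with no requirement that they be of the same type. The choice is \emph{admissible} if the $B_i$ have disjoint interiors and none crosses the hyperplane of the facet opposite its center. Its \emph{density} is
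\[
\delta=\frac{\sum_i\vol(B_i\cap\cF_\Gamma)}{\vol\cF_\Gamma},
\]
and $\delta_{opt}(\cT_\Gamma)$ is the supremum of $\delta$ over all admissible choices.

The $\Gamma$-images of an admissible choice pack $\HH^4$. Indeed, sending the center of $B_i$ to $\infty$ shows that $B_i$ is tiled by the images of $B_i\cap\cF_\Gamma$ under the stabilizer of that center. Hence an image of $B_i$ which enters the interior of $\cF_\Gamma$ equals $B_i$. Any overlap could be moved into $\cF_\Gamma$, where there is none.

Up to isometry there are nine asymptotic Coxeter simplices in $\HH^4$. Each is determined by its Coxeter diagram, and their volumes, taken from \cite{JKRT}, form the last column of Table~\ref{tab}. The table realizes each simplex as $\cF(T)$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|c|l|l|c|c|}
\hline
$\Gamma$ & Tetrahedron $T$ & Angle $\pi/3$ & $\pi/4$ & $|T|$ & $\vol\cF_\Gamma$\\
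\hline
\multicolumn{6}{|c|}{Simply asymptotic}\\
\hline
$\wS$ & $0\le z\le y\le x\le 1-y$ & 04, 23, 24 & 12 & $1/24$ & $\pi^2/1440$\\
$\wP$ & $-y\le z\le y\le x\le 1-y$ & 04, 13, 14, 23, 24 & & $1/12$ & $\pi^2/720$\\
$\wR$ & $0\le z\le y\le x\le c$ & 04, 23 & 12, 34 & $\sqrt2/24$ & $\pi^2/864$\\
$\wO$ & $-y\le z\le y\le x\le c$ & 04, 13, 23 & 34 & $\sqrt2/12$ & $\pi^2/432$\\
$\wFR$ & $-c\le z\le y\le x\le c$ & 01, 04, 23 & 12, 34 & $\sqrt2/3$ & $\pi^2/108$\\
\hline
\multicolumn{6}{|c|}{Doubly asymptotic}\\
\hline
$\wN$ & $0\le y\le x,\ \ 0\le z\le 1-x$ & 04, 24 & 12, 34 & $1/6$ & $\pi^2/288$\\
$\wBP$ & $0\le y\le x,\ \ x-1\le z\le 1-x$ & 03, 04, 23, 24 & 12 & $1/3$ & $\pi^2/144$\\
\hline
\multicolumn{6}{|c|}{Triply asymptotic}\\
\hline
$\wM$ & $-x\le y\le x,\ \ 0\le z\le 1-x$ & 04, 14, 24 & 34 & $1/3$ & $\pi^2/144$\\
$\wDP$ & $-x\le y\le x,\ \ x-1\le z\le 1-x$ & 03, 04, 13, 14, 23, 24 & & $2/3$ & $\pi^2/72$\\
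\hline
\end{tabular}
\caption{The nine simplices, with $c=1/\sqrt2$. Facet $0$ lies on $\Sigma$. Facets $1,2,3,4$ correspond to the four inequalities, read from left to right. The angle columns list the edges of the Coxeter diagram; all other pairs of facets are orthogonal.}
\label{tab}
\end{table}

The angles can be read from the inequalities. For $\wDP$, say, the inward normals of $T$ are $(1,1,0)$, $(1,-1,0)$, $(-1,0,1)$, $(-1,0,-1)$. They give the angle $\pi/3$ for the pairs $13,14,23,24$ and $\pi/2$ for $12,34$. Faces $1,2$ pass through the origin and faces $3,4$ have distance $1/\sqrt2$ from it, which adds the edges $03$ and $04$.

\subsection{Simply Asymptotic Cases}

\begin{proposition}\label{prop:one}
The optimal density $\delta_{opt}(\cT_\Gamma)$ is $5\sqrt2/\pi^2$ for $\Gamma\in\{\wS,\wP\}$, and $6/\pi^2$ for $\Gamma\in\{\wR,\wO,\wFR\}$.
\end{proposition}

\begin{proof}
In these five cases $|p|^2\le3/2$ on $T$, so $\infty$ is the only ideal vertex. The largest admissible horoball is $\{t\ge\sqrt2\}$, and \eqref{eq:piece} gives
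\[
\delta_{opt}(\cT_\Gamma)=\frac1{6\sqrt2}\cdot\frac{|T|}{\vol\cF_\Gamma}.
\]
By Table~\ref{tab}, the second factor is $60/\pi^2$ for $\wS,\wP$, and $36\sqrt2/\pi^2$ for $\wR,\wO,\wFR$.
\end{proof}

\begin{remark}\label{rem:FR}
The values for $\wR$ and $\wO$ agree with \cite{KSz14}, where the first is credited to earlier work of Szirmai. The discrepancy for $\wFR$ is visible in that paper's own data. Its Table~2 gives the horoball piece the volume $0.0555556\approx1/18$, as we do, and its Table~1 gives the simplex the volume $\pi^2/108$. The quotient is $6/\pi^2$, not the listed $0.71644896$.

There is also a check that uses no volumes. The mirrors of the cube $[-c,c]^3$ cut the tetrahedron of $\wFR$ into eight copies of that of $\wR$. The symmetries of the cube preserve both $\Sigma$ and $\{t\ge\sqrt2\}$, so the two optimal densities must be equal.
\end{remark}

\subsection{Multiply Asymptotic Cases}

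The tetrahedron of $\wDP$ has vertices $(0,0,\pm1)$ and $(1,\pm1,0)$. So the ideal vertices of $\cF_{\wDP}$ are
\[
A_0=\infty,\qquad A_1=(1,1,0),\qquad A_2=(1,-1,0),
\]
with $A_i$ opposite facet $i$. For $a>0$ put $B_0(a)=\{t\ge2/a\}$, and for $i=1,2$ let $B_i(a)$ be the Euclidean ball of radius $a$ resting on $A_i$.

\begin{lemma}\label{lem}
The horoballs $B_0(a_0),B_1(a_1),B_2(a_2)$ are admissible for $\wDP$ if and only if
\begin{equation}\label{eq:adm}
a_i\le\sqrt2\quad\text{for all }i,\qquad a_ia_j\le1\quad\text{for }i\ne j.
\end{equation}
Their density is then
\begin{equation}\label{eq:dens}
\delta=\frac2{\pi^2}\bigl(a_0^3+a_1^3+a_2^3\bigr)\le\frac{5\sqrt2}{\pi^2},
\end{equation}
with equality exactly for the permutations of $(\sqrt2,\,1/\sqrt2,\,1/\sqrt2)$.
\end{lemma}

\begin{proof}
Consider the inversion with center $A_1$ and radius $2$. It preserves the half-spaces of facets $2,3,4$, whose boundaries pass through $A_1$. The point of the hyperplane $x+y=0$ nearest to $A_1$ is the origin, and it goes to $-A_1$. Hence the half-space $x+y\ge0$ is exchanged with the exterior of $\Sigma$. The inversion is therefore a symmetry of $\cF_{\wDP}$, and it takes $B_0(a)$ to $B_1(a)$. The symmetry $y\mapsto-y$ takes $B_1(a)$ to $B_2(a)$.

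So what \eqref{eq:piece} says about $B_0(a)$ holds for every $B_i(a)$: it does not cross the opposite facet if and only if $a\le\sqrt2$, and it then covers the fraction
\[
\frac{2/3}{3\,(2/a)^3}\cdot\frac{72}{\pi^2}=\frac{2a^3}{\pi^2}
\]
of the simplex. The conditions for disjoint interiors are $2a_i\le2/a_0$ for $i=1,2$, and $4a_1a_2\le|A_1-A_2|^2=4$. This proves \eqref{eq:adm} and the formula for $\delta$.

Let $u=\max_i a_i^3$. If $u\le1$, then $\sum a_i^3\le3<5/\sqrt2$. Otherwise $1<u\le2\sqrt2$, and \eqref{eq:adm} gives $\sum a_i^3\le u+2/u$. This function is strictly convex, with value $3$ at $u=1$ and $5/\sqrt2$ at $u=2\sqrt2$. Thus $\sum a_i^3\le5/\sqrt2$, with equality exactly when one $a_i$ is $\sqrt2$ and the other two are $1/\sqrt2$. Such a triple satisfies \eqref{eq:adm}.
\end{proof}

\subsubsection{Doubly Asymptotic Cases}

\begin{proposition}\label{prop:two}
For $\Gamma\in\{\wN,\wBP\}$ we have $\delta_{opt}(\cT_\Gamma)=5\sqrt2/\pi^2$.
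\end{proposition}

\begin{proof}
The simplex $\cF_{\wBP}$ is the half $y\ge0$ of $\cF_{\wDP}$. Its ideal vertices are $A_0$ and $A_1$, and the facet opposite $A_1$ lies in $y=0$. The ball $B_1(a_1)$ reaches this facet when $a_1=1$. So $B_0(a_0),B_1(a_1)$ are admissible if and only if $a_0\le\sqrt2$, $a_1\le1$ and $a_0a_1\le1$. These are the conditions \eqref{eq:adm} for the triple $(a_0,a_1,a_1)$. Reflection in $y=0$ doubles both the simplex and its covered part, so the density is that of this triple. By Lemma~\ref{lem} the maximum is $5\sqrt2/\pi^2$, attained at $a_0=\sqrt2$, $a_1=1/\sqrt2$.

The simplex $\cF_{\wN}$ is the half $z\ge0$ of $\cF_{\wBP}$. The mirror $z=0$ passes through all the ideal vertices, so it bisects every horoball piece and is opposite none of their centers. Hence the admissible choices and their densities are the same for both simplices.
\end{proof}

\subsubsection{Triply Asymptotic Cases}

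\begin{proposition}\label{prop:three}
For $\Gamma\in\{\wM,\wDP\}$ we have $\delta_{opt}(\cT_\Gamma)=5\sqrt2/\pi^2$.
\end{proposition}

\begin{proof}
For $\wDP$ this is Lemma~\ref{lem}. The simplex $\cF_{\wM}$ is the half $z\ge0$ of $\cF_{\wDP}$. Again $z=0$ passes through all the ideal vertices, so the admissible choices and their densities do not change.
\end{proof}

\section{Discussion}

Propositions \ref{prop:one}, \ref{prop:two} and \ref{prop:three} together prove the following.

\begin{theorem}\label{thm:main}
Allow horoballs of different types at the ideal vertices of an asymptotic Coxeter simplex in $\HH^4$. Then
\[
\delta_{opt}(\cT_\Gamma)=\frac{5\sqrt2}{\pi^2}=0.71644896\dots
\quad\text{for }\Gamma\in\{\wS,\wP,\wN,\wBP,\wM,\wDP\},
\]
and
\[
\delta_{opt}(\cT_\Gamma)=\frac{6}{\pi^2}=0.60792710\dots
\quad\text{for }\Gamma\in\{\wR,\wO,\wFR\}.
\]
The optimum is attained in every case.
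\end{theorem}

\begin{remark}
The quoted volumes are easy to confirm. By the Gauss--Bonnet theorem (see \cite[\S1]{Ma}),
\[
\vol\cF_\Gamma=\frac{4\pi^2}{3}\sum_J\frac{(-1)^{|J|}}{|\Gamma_J|},
\]
where $J$ runs over the sets of facets whose reflections generate a finite group $\Gamma_J$. Grouped by $|J|$, the sums are
\begin{align*}
\wP:&\quad 1-\tfrac52+\tfrac{25}{12}-\tfrac58+\tfrac{41}{960}=\tfrac1{960},\\
\wFR:&\quad 1-\tfrac52+2-\tfrac12+\tfrac1{144}=\tfrac1{144},\\
\wDP:&\quad 1-\tfrac52+2-\tfrac12+\tfrac1{96}=\tfrac1{96}.
\end{align*}
The simplex $\wS$ is half of $\wP$, and $\wO$ is the double of $\wR$. The remaining volumes follow from the dissections in Remark~\ref{rem:FR} and Section~3.2.
\end{remark}

\begin{remark}
The coordinates also explain why one constant occurs six times. The tetrahedron of $\wS$ is the standard alcove of the affine Weyl group of type $B_3$. The mirrors of that group are the planes on which a coordinate, or a sum or difference of two coordinates, equals an integer. In Table~\ref{tab}, each of the six simplices with density $5\sqrt2/\pi^2$ is bounded by such planes and $\Sigma$, so it is a union of cells of $\cT_{\wS}$. One packing therefore attains all six optima: the orbit $\cB$ of $\{t\ge\sqrt2\}$ under the group $\wS$.
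\end{remark}

The lower bound of \cite{KSz14}, and with it the disproof of Fejes T\'oth's conjecture, needs only the case $\wS$.

\begin{corollary}
There is a horoball packing of $\HH^4$ in which every horoball has density $5\sqrt2/\pi^2>(5-\sqrt5)/4$ in its Dirichlet--Voronoi cell.
\end{corollary}

\begin{proof}
Let $D$ be the cell of $B=\{t\ge\sqrt2\}$ in $\cB$, and let $U$ be the union of the simplices of $\cT_{\wS}$ with vertex $\infty$. The base hemisphere of each of these simplices is equidistant from $B$ and its mirror image, so $D\subseteq U$. The images of $U$ tile $\HH^4$ and those of $D$ cover it, so $D=U$. By Proposition~\ref{prop:one}, $B$ fills the fraction $5\sqrt2/\pi^2$ of each simplex in $U$. The group is transitive on $\cB$, so the same holds for every horoball.
\end{proof}

The argument concerns these nine tilings only. It does not narrow the gap between $0.71644\dots$ and B\"or\"oczky's bound $0.73046\dots$ for arbitrary horoball packings.

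\begin{thebibliography}{99}

\bibitem{B78} K. B\"or\"oczky, Packing of spheres in spaces of constant curvature, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 243--261.

\bibitem{DK} S. T. Drewitz, R. Kellerhals, The non-arithmetic cusped hyperbolic 3-orbifold of minimal volume, arXiv:2106.12279.

\bibitem{FTL} L. Fejes T\'oth, \emph{Regular Figures}, Macmillan, New York, 1964.

\bibitem{HK} T. Hild, R. Kellerhals, The fcc lattice and the cusped hyperbolic 4-orbifold of minimal volume, \emph{J. London Math. Soc.} (2) 75 (2007), 677--689.

\bibitem{JKRT} N. W. Johnson, R. Kellerhals, J. G. Ratcliffe, S. T. Tschantz, The size of a hyperbolic Coxeter simplex, \emph{Transform. Groups} 4 (1999), 329--353.

\bibitem{JKRT2} N. W. Johnson, R. Kellerhals, J. G. Ratcliffe, S. T. Tschantz, Commensurability classes of hyperbolic Coxeter groups, \emph{Linear Algebra Appl.} 345 (2002), 119--147.

\bibitem{K98} R. Kellerhals, Ball packings in spaces of constant curvature and the simplicial density function, \emph{J. Reine Angew. Math.} 494 (1998), 189--203.

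\bibitem{KSz14} R. T. Kozma, J. Szirmai, New lower bound for the optimal ball packing density of hyperbolic 4-space, arXiv:1401.6084. References are to the version dated August 21, 2014.

\bibitem{KSz18} R. T. Kozma, J. Szirmai, New horoball packing density lower bound in hyperbolic 5-space, arXiv:1809.05411.

\bibitem{KSz19} R. T. Kozma, J. Szirmai, New lower bounds for optimal horoball packing density in hyperbolic $n$-space for $6\le n\le9$, arXiv:1907.00595.

\bibitem{KSz22} R. T. Kozma, J. Szirmai, Optimal horoball packing densities for Koszul-type tilings in hyperbolic 3-space, arXiv:2205.03945.

\bibitem{Ma} B. Martelli, Hyperbolic four-manifolds, arXiv:1512.03661.

\bibitem{Me} R. Meyerhoff, The cusped hyperbolic 3-orbifold of minimum volume, \emph{Bull. Amer. Math. Soc.} 13 (1985), 154--156.

\bibitem{Ra} J. G. Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, Graduate Texts in Mathematics 149, Springer, New York, 1994.

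\bibitem{Sz15} J. Szirmai, Horoball packings related to hyperbolic 24 cell, arXiv:1502.02107.

\end{thebibliography}

\end{document}
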